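\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newcommand{\squeezelist}{\setlength{\itemsep}{0pt}}
\newenvironment{pf}{\par\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}
\def\bQ{{\partial Q}}
\def\bS{{\partial S}}
\def\e{{\varepsilon}}
\def\w{{\omega}}
\def\G{{\Gamma}}

\title{Unzipping Symmetric and\\ Nearly Smooth Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\begin{abstract}
Can every convex polytope be cut along a single path and unfolded without
overlap? We prove that this is possible for every polytope with a simple closed
geodesic, so for every centrally symmetric one, and for every polytope close
enough to a given smooth body of positive curvature. Thus the exceptions, if
there are any, are nowhere dense in the Hausdorff metric. The question for all
polytopes remains open.
\end{abstract}

\section{Introduction}

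To {\em unzip\/} a convex polyhedron (a {\em polytope\/}) is to cut its surface
along one simple polygonal path, which may cross faces, so that it flattens to a
simple polygon. In the terms of Demaine, Demaine, Lubiw, and
O'Rourke~\cite{ddlo}, this is a perimeter-halving gluing run backwards: the
gluing tree is a path. Every polytope has a nonoverlapping unfolding if the cuts
may branch~\cite{ao}. Lubiw et al.~\cite{zip} asked in 2010 whether every
polytope can be unzipped; see also the survey~\cite{o19}.

The positive results we know of concern particular shapes, such as the Platonic
and Archimedean solids~\cite{zip,o15} and certain prismoids~\cite{ddu}. Other
evidence has pointed the opposite way. A path along edges need not
exist~\cite{she}, spiral cuts of generic polytopes tend to
overlap~\cite{o15}, and some nearly flat convex caps cannot be unzipped at
all~\cite{o18}.

We show that a polytope can be unzipped if it has a simple closed geodesic
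(Theorem~\ref{theo:geodesic}), or if it is close to a smooth body of positive
curvature (Theorem~\ref{theo:smooth}). The first class contains all centrally
symmetric polytopes. The second contains an open dense set of polytopes, and
almost surely all large random ones. This falls short of a full answer. In
particular, ``dense'' refers to the Hausdorff metric with the number of vertices
unrestricted, and we claim nothing about a typical polytope with a fixed number
of vertices.

It is remarked in~\cite{ddlo}
that a combinatorial cut tree does not record how often an arc winds around the
polytope. We convert a tree to a path at the price of two thin appendages, and
then wind one arc until they have swung clear of everything else. Thin spiralling
strips were used for orthogonal polyhedra by Damian, Flatland, and
O'Rourke~\cite{dfo}. The bulk of the surface is unfolded by the method of Itoh,
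O'Rourke, and V\^{\i}lcu~\cite{iov}.

Throughout, $Q$ is a three-dimensional polytope and $\bQ$ its surface. The
curvature $\kappa(v)$ of a vertex is $2\pi$ minus its total angle. To
{\em develop\/} a flat disk or a curve is to lay it in the plane, preserving
lengths and angles, possibly with overlap.

\section{From Trees to Paths}
\label{sec:paths}

A {\em cut tree\/} is a polygonal tree on $\bQ$ that contains every vertex and
has leaves only at vertices. Ours all have the form shown in
Fig.~\ref{fig:path}(a). A {\em spine\/} runs from a vertex $a$, through points
$x$ and then $y$, to a vertex $b$. A subtree $T_A$ is attached on its left at
$x$, and a subtree $T_B$ on its right at $y$. Each vertex of $Q$ on
$[x,y]\cup T_A\cup T_B$ is a leaf of the cut tree.

Replace the tree by the following simple path, drawn within a small distance
$\eta$ of it. Go from $a$ to $y$, around $T_B$ through its leaves, back to $x$,
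around $T_A$ through its leaves, and on to $b$. Each of the three passes along
$[x,y]$ lies to the left of the previous one.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (0,0)--(5,0);
\draw (1,0)--(1,.5)--(.6,1) (1,.5)--(1.4,1);
\draw (4,0)--(4,-.5)--(3.6,-1) (4,-.5)--(4.4,-1);
\foreach \p in {(0,0),(5,0),(.6,1),(1.4,1),(3.6,-1),(4.4,-1)}
  \fill \p circle (1.5pt);
\node[below] at (0,0) {$a$}; \node[below] at (1,0) {$x$};
\node[above] at (4,0) {$y$}; \node[above] at (5,0) {$b$};
\node at (1.65,.55) {$T_A$}; \node at (3.35,-.55) {$T_B$};
\node at (2.5,-1.35) {(a)};
\begin{scope}[xshift=6.8cm]
\fill[gray!45] (.9,-.15)--(3.9,-.15)--(3.9,-.45)--(3.6,-1)--(4,-.62)
  --(4.4,-1)--(4.1,-.45)--(4.1,0)--(.9,0)--cycle;
\fill[gray!20] (4.1,0)--(.9,0)--(.9,.45)--(.6,1)--(1,.62)--(1.4,1)
  --(1.1,.45)--(1.1,.15)--(4.1,.15)--cycle;
\draw (0,-.15)--(3.9,-.15)--(3.9,-.45)--(3.6,-1)--(4,-.62)--(4.4,-1)
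  --(4.1,-.45)--(4.1,0)--(.9,0)--(.9,.45)--(.6,1)--(1,.62)--(1.4,1)
  --(1.1,.45)--(1.1,.15)--(5,.15);
\foreach \p in {(0,-.15),(5,.15),(.6,1),(1.4,1),(3.6,-1),(4.4,-1)}
  \fill \p circle (1.5pt);
\node[below] at (0,-.15) {$a$}; \node[above] at (5,.15) {$b$};
\node at (2.5,-1.35) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) A cut tree; (b) the path that replaces it, with its two tentacles
shaded.}
\label{fig:path}
\end{figure}

Cutting along the path gives the same disk as cutting along the tree, slightly
trimmed, together with two {\em tentacles}. The first is a thin neighborhood of
$[x,y]\cup T_B$. It joins the disk only at $x$, in the corner between $[a,x]$ and
$T_A$. The second is a thin neighborhood of $[x,y]\cup T_A$, joined at $y$ in the
corner between $[y,b]$ and $T_B$. As $\eta\to0$ the tentacles shrink to trees.
Our first lemma says that it is enough to examine the limit.

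Let $D_\eta$ be the disks obtained by cutting $\bQ$ along a family of simple
paths. We assume that each path visits all vertices and ends at vertices, and
that its segments at the vertices have length bounded below independently of
$\eta$. Say that $D_\eta$ {\em collapses\/} to a compact metric space $\Sigma$,
the {\em skeleton}, equipped with a continuous development in the plane, if there
are maps $D_\eta\to\Sigma$ that change intrinsic distances and developed
positions by amounts tending uniformly to $0$.

\begin{lemma}
If the skeleton develops one-to-one, then the path unzips $Q$ for all small
$\eta$.
\label{lemma:thin}
\end{lemma}
\begin{pf}
There is a $\rho>0$, independent of $\eta$, such that each curve of length at
most $\rho$ on $\bQ$ lies inside either a flat disk or a small conical disk about
a vertex, one radius of which belongs to the cut. Slit along that radius, the
conical disk becomes a planar sector of angle less than $2\pi$.

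Suppose two points of $D_\eta$ within distance $\rho$ have the same development.
They are then the same point of such a disk or sector, so they are the two sides
of one point of the cut. But the arc of the cut through that point separates the
disk or sector, so no curve within it joins the two sides.

Hence two distinct points with the same development are at least $\rho$ apart. If
such pairs existed for arbitrarily small $\eta$, a subsequence would converge to
two distinct points of $\Sigma$ with the same development.
\end{pf}

The second tool is from~\cite{iov}, with sectors in place of the triangles
inserted there.

\begin{lemma}
Let $A$ be a polyhedral disk whose interior vertices have positive curvature, and
whose boundary is geodesic except for at most one corner, of angle less than
$\pi$. Join each interior vertex $v$ to $\partial A$ by a shortest path, its
{\em slit}. The slits are disjoint and perpendicular to $\partial A$. If each is
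opened and a circular sector of angle $\kappa(v)$ is glued in, the result
develops one-to-one onto a convex region.
\label{lemma:round}
\end{lemma}
\begin{pf}
A shortest path to $\partial A$ passes through no vertex, cannot end at the
corner, and arrives perpendicularly. If two slits met at a nonzero angle,
exchanging their ends would give a shortest path with a bend. If they met
tangentially, one would pass through the other's vertex.

After the gluing, every interior point has angle $2\pi$. The boundary is locally
convex, and turns through $2\pi$ by the Gauss--Bonnet theorem. So it develops to
a simple convex curve. The development preserves orientation, and so covers each
point as often as this curve winds around it.
\end{pf}

\section{Closed Geodesics}

We begin with the case in which the winding arc develops to a straight line.

\begin{theorem}
Every polytope with a simple closed geodesic can be unzipped.
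\label{theo:geodesic}
\end{theorem}
\begin{pf}
The geodesic lies in a flat cylinder without vertices, bounded by two parallel
geodesics. The rest of $\bQ$ consists of two caps $A$ and $B$, which we slit as
in Lemma~\ref{lemma:round}. Each cap has curvature $2\pi$. So it has at least two
vertices, one of them of curvature at most $\pi$. Choose such vertices $a\in A$
and $b\in B$, and let $x$ and $y$ be the feet of their slits.

Picture $A$ above the cylinder and $B$ below. The spine descends the slit of $a$,
follows a geodesic helix that winds $N$ times to the right from $x$ to $y$, and
continues along the slit of $b$. The helix descends at an angle $\sigma>0$ that
tends to $0$ as $N$ grows. The subtree $T_A$ is a {\em comb\/}: it runs to the
right from $x$ along $\partial A$ as far as the last foot before it would return
to $x$, and it includes the other slits of $A$. The comb $T_B$ runs to the left
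from $y$ in the same way.

We develop the skeleton; see Fig.~\ref{fig:zed}. The cylinder becomes a long
parallelogram between two horizontal lines. By Lemma~\ref{lemma:round}, $A$
develops inside a convex region $R$ above the upper line. It touches that line
only along its uncut boundary segment, because a sector is inserted at each end
of that segment. Likewise $B$ lies below the lower line.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95]
\filldraw[fill=gray!25] (0,.55) circle (.55);
\filldraw[fill=gray!25] (8,-.6) circle (.55);
\draw[line width=1.4pt] (-.2,0)--(8.2,-.05);
\node at (0,.55) {$A$}; \node at (8,-.6) {$B$};
\begin{scope}[rotate around={10:(0,.55)}]
\draw (0,0)--(8,-.05);
\draw (7.3,-.05)--(7.3,-.4) (7.55,-.05)--(7.55,-.55) (7.8,-.05)--(7.8,-.3);
\end{scope}
\begin{scope}[rotate around={10:(8,-.6)}]
\draw (8,-.05)--(0,0);
\draw (.7,0)--(.7,.35) (.45,0)--(.45,.5) (.2,0)--(.2,.25);
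\end{scope}
\node at (8.45,1.2) {$T_B$}; \node at (-.45,-1.25) {$T_A$};
\end{tikzpicture}
\caption{The developed skeleton, schematically. Each comb has swung away from the
cap out of which it was cut.}
\label{fig:zed}
\end{figure}

The first tentacle is attached on the far side of the sector inserted at $a$. Its
copy of the helix is therefore a long side of the parallelogram, rotated
counterclockwise about $a$ by $\kappa(a)$. This segment starts on $\partial R$,
strictly above the upper line, and leaves the tangent of $R$ outward at angle
$\sigma$. So it does not meet $R$ again. Its direction $\kappa(a)-\sigma$ lies in
$(0,\pi)$ for large $N$, so it stays above the upper line. Symmetrically, the
long segment of the second tentacle leaves $B$ at once and stays below the lower
line.

It remains to check the combs. The base of each comb is a segment that turns back
from the end of its long segment at angle $\sigma$, and its teeth are parallel
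and point away from the long segment. So neither tentacle meets itself. The combs
and caps have size independent of $N$. After scaling by the length of the helix,
the picture converges as $N\to\infty$ to three unit segments: a horizontal one,
one leaving its left end in direction $\kappa(a)$, and one leaving its right end
in direction $\pi+\kappa(b)$. Both curvatures lie in $(0,\pi]$, so these segments
form a simple path. The combs are at its two ends, and so meet nothing else when
$N$ is large. Fix such an $N$ and apply Lemma~\ref{lemma:thin}.
\end{pf}

\begin{corollary}
Every centrally symmetric polytope can be unzipped. So can every polytope with a
plane of symmetry that contains no vertex.
\end{corollary}
\begin{pf}
In the second case the plane cuts $\bQ$ in a simple closed geodesic. In the first
we use the standard construction. Let $s$ be shortest among all paths on $\bQ$
that join a point to its antipode. No other antipodal pair lies on $s$, so
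$s\cup(-s)$ is a simple closed curve. Every arc comprising half of this curve
joins antipodes, and so is a shortest path. Hence the curve is a geodesic.
\end{pf}

\section{Nearly Smooth Polytopes}

A simple closed geodesic needs a set of vertices of curvature exactly $2\pi$,
which most polytopes lack. If the curvature enclosed by a curve is off by $\e$,
the developed spiral bends by $\e$ in each turn, and we can afford only a small
multiple of $1/|\e|$ turns. A single vertex may then swing its tentacle too
little. Our remedy is to run each end of the spine through many vertices, and to
make $\e$ small using only lighter ones.

Fix a convex body $S$ whose boundary is $C^\infty$ with positive Gaussian
curvature. Like every smooth Riemannian sphere, $\bS$ has a simple closed
geodesic~\cite{gra}. Orient one, $\gamma$, and call its length $L$. Let $H$ be
ten times the sum of $L$ and the intrinsic diameter of $\bS$.

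We identify $\bQ$, $\bS$, and the unit sphere by central projection from an
interior point of $S$. We use these standard facts. As $Q\to S$ in the Hausdorff
metric, the outer normals of $Q$ converge uniformly to those of $S$. Consequently
the intrinsic metrics converge uniformly, the curvature measures converge weakly,
and the largest vertex curvature tends to $0$.

Fix also a short closed arc $J_0\subset\gamma$, of length $\ell$. How short it
must be depends only on $S$ and $\gamma$, and is determined in the next two
proofs.

\subsection{Nearly Smooth: The Girdle}

We first find a substitute for the closed geodesic. At a vertex, a curve has
different developments according as we use its left or its right angle. With the
left angle it turns left by $\kappa(v)$ more.

\begin{lemma}
Let $\w>0$ and an integer $m\ge2$ be given. Every polytope $Q$ close enough to $S$
carries a simple closed polygonal curve $\G$, the {\em girdle}, with an arc $J$,
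such that:
\begin{enumerate}
\squeezelist
\item $\G$ is within $\w$ of $\gamma$ in position and in direction, with $J$
corresponding to $J_0$.
\item $\G$ passes through exactly $2m$ vertices, none on $J$. They form two sets
$E_A$ and $E_B$, of total curvatures $K_A,K_B\le\w$.
\item Develop one lap of $\G$, using either angle at each vertex. Every segment
makes an angle at most $\w$ with the chord of the lap, and every segment of $J$
points strictly to the right of the chord's direction.
\item Let $A$ be the cap left of $\G$, and $\kappa(A)$ the curvature of its
interior vertices. Then $\e=2\pi-\kappa(A)-K_A$ satisfies
$|\e|\le\min(K_A,K_B)/m$.
\end{enumerate}
\label{lemma:girdle}
\end{lemma}
\begin{pf}
{\em A smooth model.}
Take a smooth function $f$ on $\gamma$ with $f'=-1$ on $J_0$ and $|f|\le\ell$,
vanishing outside an arc of length $2\ell$. Move $\gamma$ to its left by
$\alpha f$, for small $\alpha>0$. This sweeps curvature $O(\alpha\ell^2)$. A
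further constant sideways shift, sweeping no more than that, gives a curve $c$
that bisects the curvature of $\bS$.

By the Gauss--Bonnet theorem, $c$ has total turning $0$. By the same theorem,
applied between $c$ and $\gamma$, its developed direction relative to the chord
of a lap is $\alpha f'+O(\alpha\ell^2)+o(\alpha)$. For small $\ell$ and $\alpha$,
then, $c$ satisfies (1) and (3) with room to spare.

{\em A family of routes.}
On the unit sphere, inscribe in $c$ a polygon with $r$ nearly equal sides. After
a sideways shift that vanishes as $r\to\infty$, we may assume that the polygon
exactly bisects the curvature of $\bS$. Choose $4m+1$ pairwise nonadjacent sides
away from $J_0$. Around each build a thin kite with that side as its long
diagonal, so that each half of each kite carries the same curvature $\mu>0$ of
$\bS$. Take $\mu$ so small that the kites are disjoint, with angles at most $1/r$
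at their ends. A {\em route\/} is obtained by replacing each chosen side by a
two-segment path through some point of its kite, and projecting to $\bQ$.

We claim that all routes satisfy (1) and (3) if $r$ is large and then $Q$ is
close to $S$. A route is within $O(1/r)$ of $c$ in position, unit tangent $t$,
and surface normal $n$. This gives (1). It consists of at most $2r$ convex plane
arcs, and $t$ changes by $O(1/r)$ along each arc and at each junction. So the
total variation of $t$ is $O(1)$.

Suppose the route crosses an edge, where $t,n$ change to $t',n'$. Put
$u=n\times t$ and $\nu=(n+n')/|n+n'|$. Unfolding the second face carries $t'$ to
$t'-2(t'\cdot\nu)\nu$. Here $|t'\cdot\nu|\le|t'-t|$ and $\nu\cdot u=O(1/r)$. So
the intrinsic turn $\tau$ satisfies
\[
\sin\tau=(t'-t)\cdot u+O(|t'-t|/r).
\]
At each of the at most $2r$ junctions the same holds, for either angle, up to an
error that tends to $0$ as $Q\to S$. The turning along any arc of the route is
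therefore $\int u\cdot dt+O(1/r)$. Replace $u$ by the corresponding smooth field
along $c$, and integrate by parts. The integral is seen to be within $O(1/r)$ of
the same integral along $c$, which is the turning of $c$. This gives (3).

{\em Choosing the route.}
Rotate the spherical figure very slightly, so that no vertex of $Q$ lies on the
polygon or on the boundary of a kite, and no two lie on a great circle through an
end of a kite. Every kite contains vertices, because $\mu>0$. Mark one of
greatest curvature in each. Send the route through the $2m$ heaviest marked
vertices, and divide these into sets $E_A$ and $E_B$ of size $m$. Let $\kappa_0$
be their least curvature. Then $K_A,K_B\ge m\kappa_0$, both are at most $\w$ when
$Q$ is close to $S$, and every vertex in the other $2m+1$ kites has curvature at
most $\kappa_0$.

The $2m$ fixed detours change $\kappa(A)$ by at most $2m\mu+o(1)$ as $Q\to S$.
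The other kites can change it by $(2m+1)\mu+o(1)$ in either direction. So $\e$
changes sign when we move their chosen points, one after another, from the left
corners to the right corners. If the points follow generic tracks, the route
crosses one vertex at a time, and $\e$ jumps by at most $\kappa_0$. We stop,
between two crossings, when $|\e|\le\kappa_0$. This gives (2) and (4).
\end{pf}

\subsection{Nearly Smooth: The Caps}

The cap $A$ need not be convex, so Lemma~\ref{lemma:round} does not apply to it.
We repair this by gluing on a piece of a cone. (Fitting cones to curves is a
theme of O'Rourke and V\^{\i}lcu~\cite{ov}.)

Let $J$ run from $x$ to $y$; we may assume $\G$ is straight at both points.
Develop one lap of $\G$ from $x$, with left angles, and choose coordinates
$(X,Y)$ in which it starts at the origin and ends on the positive $X$-axis. The
lap is the graph of a function $g$, with $A$ locally above it.

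\begin{lemma}
If $\w$ is small enough and $Q$ is close enough to $S$, the interior vertices of
$A$ can be joined to $\G$ by disjoint straight slits in $A$ so that:
\begin{enumerate}
\squeezelist
\item Developed together with the lap, the slits are vertical. The first foot
$p_A$ after $x$ lies on $J$.
\item Cut along the slits, $A$ develops one-to-one onto a set $P_A$ of diameter
at most $H$.
\item Place $P_A$ so that its arc from $x$ to $p_A$ lies on the graph of $g$. Let
$G$ be any function of slope at most $10\w$ in absolute value that agrees with
$g$ along $J$. Then $p_A$ is the only point of $P_A$ with $X\ge X(p_A)$ and
$Y\le G(X)$.
\end{enumerate}
\label{lemma:cap}
\end{lemma}
\begin{pf}
{\em The collar.}
The lap turns through $\e_A=2\pi-\kappa(A)=K_A+\e$, which is small and positive.
Let $d=2\w L>\max|g|$. Take the region between the graph and the line $Y=-d$,
closed off by two segments that spread downward from the ends of the graph at
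angle $\e_A/2$ to the vertical. Glue these segments to each other, forming a
seam, and glue the graph to $\partial A$. Every point of $\G$, including $x$, now
has angle exactly $2\pi$. The enlarged disk has geodesic boundary, except for one
corner of angle $\pi-\e_A$. Apply Lemma~\ref{lemma:round} to it, and call the
convex region $R$.

Followed up from the boundary, each slit is vertical. It cannot pass through the
seam, whose points are reached by two vertical segments of equal length. So it
enters $A$ at a point $z\ne x$ of $\G$, its foot.

The slit never returns to $\G$. Indeed, by Lemma~\ref{lemma:girdle}(1), any two
points $z,z'\in\G$ are joined by an arc of $\G$ at most $\Lambda$ times as long
as their distance, where $\Lambda$ depends only on $\gamma$. If $\w\Lambda<1$,
their heights differ by less than their distance, so it is shorter to reach $z'$
vertically than by way of $z$. Thus the parts of the slits in $A$ are as
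required. Their lengths exceed the diameter of $\bQ$ by at most $2d$, so $R$ has
perimeter at most $H$, and (2) follows.

{\em The feet.}
The distance from a vertex to its foot exceeds its distance from $\G$ by at most
$2d$. So if $\w\to0$ and $Q\to S$, and a vertex and its foot converge to $v$ and
$z$, then $z$ is a point of $\gamma$ nearest to $v$.

The points of $\bS$ with a nearest point in $J_0$ form a compact set, whose
curvature is less than $1/10$ if $J_0$ is short. Also, there is a small closed
disk left of $\gamma$ all of whose points have their nearest points interior to
the first half of $J_0$. By weak convergence of curvature, there is a constant
$c_0>0$ such that, for small $\w$ and $Q$ close to $S$, the vertices with feet on
$J$ have total curvature at most $1/10$, and those with feet on its first half
have total curvature at least $c_0$. In particular $p_A\in J$, which completes
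(1).

{\em Clearance.}
Let $k_0=\min(c_0,\ell/(10H))$. Follow $\partial R$ to the right from below
$p_A$. Its direction reaches $k_0$ within the first half of $J$, by which time
the circular arcs have added length at most $Hk_0\le\ell/10$. So this happens at
some $X\le0.7\ell$. By convexity, every point of $R$ with $X\ge0.8\ell$ has
\[
Y\ge-d+0.1\,\ell\tan k_0 .
\]
For small $\w$ this exceeds $10\w H$, and so exceeds $G(X)$.

It remains to treat $X(p_A)\le X\le0.8\ell$. Let $Z$ be the curve in $R$ that
starts at $p_A$ and follows the pieces of $J$, crossing each inserted sector on
the circular arc between the two copies of the foot. Let $k\in[0,1/10]$ be the
sector angle crossed so far, and let $\theta\in[-\w,0)$ be the direction of the
graph of $g$ at the corresponding point of $J$. Then $Z$ has direction $k$ on the
arcs and $\theta+k$ on the pieces of $J$. So $Z$ is a graph reaching beyond
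$X=0.9\ell$. In our range of $X$, the part of $R$ strictly below $Z$ consists of
collar and sectors, and contains no point of $P_A$.

So it suffices to show that $Z$, after $p_A$, lies strictly above the graph of
$g$ along $J$. It starts above, since it starts horizontally. The vector from a
point of that graph to the corresponding point of $Z$ is a nonzero sum of
contributions in directions $k$, from the arcs, and $\pi/2+\theta+k/2$, from the
pieces of $J$. Its direction thus lies in $[0,\pi/2+1/20]$. Every chord of the
graph along $J$ has direction in $[-\w,0)$ or $[\pi-\w,\pi)$. Hence $Z$ never
meets that part of the graph again.
\end{pf}

The same holds for the right-hand cap $B$, if we traverse $\G$ backwards from
$y$. For $B$ is then on the left, the lap turns through $K_B-\e>0$, and $J$ still
points to the right of the chord. We write $p_B$ and $P_B$ for the resulting
first foot and planar set.

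\subsection{Nearly Smooth: Unzipping}

We can now assemble the main result.

\begin{theorem}
Let $S$ be a convex body with $C^\infty$ boundary of positive Gaussian curvature.
There is a $\delta>0$ such that every polytope within Hausdorff distance $\delta$
of $S$ can be unzipped.
\label{theo:smooth}
\end{theorem}
\begin{pf}
Choose $\w$ small, then $m\ge(100H/L+5)/\w$, and then $\delta$ so small that
Lemmas~\ref{lemma:girdle} and~\ref{lemma:cap} apply. Put $K=\min(K_A,K_B)$ and
$N=\lceil100H/(KL)\rceil$. Then
\begin{equation}
NKL\ge100H,\qquad NL\ge100H/\w,\qquad (N+4)|\e|\le\w .
\label{eq:N}
\end{equation}

{\em The tree.}
Let $a$ be the first vertex of $E_A$ after $J$, and $b$ the last vertex of $E_B$
before $J$. The spine is a spiral drawn within $\eta$ of $\G$, each turn on the
$B$ side of the one before. It runs forward from $a$ to $x$ through all of $E_A$,
makes $N$ full turns, follows $J$ to $y$, and runs on through all of $E_B$ to
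$b$. Near each of these vertices we shift the whole bundle of turns sideways, so
that the first or the last turn is the one through the vertex. Thus $[x,y]$
passes $E_A$ on the $B$ side and $E_B$ on the $A$ side. Call these the
{\em middle\/} angles. A lap developed with them turns through $\e$.

The comb $T_A$ has a base running backward from $x$ to $p_A$, on the $A$ side of
the spiral, and has the slits of $A$ as teeth. The comb $T_B$ has a base running
forward from $y$ to $p_B$, on the $B$ side, and has the slits of $B$ as teeth.

{\em The skeleton.}
Convert this tree to a path as in Section~\ref{sec:paths}, and let all widths
tend to $0$, with $N$ fixed. The cap $A$ opens at $p_A$ into the strip beside the
base of its comb. This strip forks at the free end $a$ of the spine. One branch
runs between consecutive turns of the spiral, all the way to $B$. The other runs
between the first turn and the base of $T_A$, and continues at $x$ into the first
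tentacle. So the developed skeleton has these parts:
\begin{enumerate}
\squeezelist
\item The sets $P_A$ and $P_B$.
\item A curve $M$ from $p_A$ to $p_B$, which develops $\G$ with middle angles.
\item A curve $F_A$ that branches from $M$ at $a$. It develops $\G$ with left
angles up to $x$, and then with middle angles along $[x,y]$. It ends in the
developed comb $T_B$.
\item A symmetric curve $F_B$ that branches backward from $M$ at $b$, and ends in
the developed comb $T_A$.
\end{enumerate}
We show that the parts meet only where they are attached. Use the coordinates of
Lemma~\ref{lemma:cap}. Prolong $M$ by three laps at each end, and then by
horizontal rays, to a curve $M^*$. By Lemma~\ref{lemma:girdle}
and~(\ref{eq:N}), $M^*$ is a graph of slope at most $10\w$. So are $F_A$ and
$F_B$, continued by the bases of their combs. The teeth of each comb are parallel
and nearly vertical. Hence no part meets itself.

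Measure arc length $s$ from $a$, and identify the plane with $\mathbb{C}$. If
$M^*$ has direction $\theta(s)$, then $F_A$ has direction $\theta(s)+k(s)$, where
$k(s)>0$ is the curvature of the vertices of $E_A$ passed in the first lap so
far. From the end of that lap on, $k=K_A$. Therefore
\[
F_A(s)-M^*(s)=\int_0^s 2\sin(k/2)\;i\,e^{i(\theta+k/2)} .
\]
The integrand is nearly vertical and $M^*$ is nearly horizontal. So for $s>0$ the
point $F_A(s)$ is strictly above $M^*$, by a height of at least $K_A(s-2L)/2$. By
(\ref{eq:N}) this height is at least $20H$ once $s\ge NL/2$.

The comb at the end of $F_A$ has diameter at most $H$, so it is more than $10H$
above $M^*$. The set $P_B$ is within height $2H$ of $M^*$, and it lies to the
right of all points $F_A(s)$ with $s\le NL/2$. Thus $F_A$ and its comb miss
$P_B$. Symmetrically, $F_B$ and its comb lie below $M^*$ and miss $P_A$. In
particular, parts (3) and (4) are disjoint, and meet $M$ only at their branch
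points.

Finally, let $G$ be the graph that follows $M$ to $a$ and then follows $F_A$. By
Lemma~\ref{lemma:cap}(3), $P_A$ meets this graph, and the region below it, only
at $p_A$. That region contains the part of $M$ within reach of $P_A$. The
symmetric statement holds for $P_B$. By~(\ref{eq:N}), $P_A$ lies far to the left
of $P_B$ and of the comb on $F_A$, and $P_B$ far to the right of the comb on
$F_B$. So the skeleton develops one-to-one, and Lemma~\ref{lemma:thin} applies.
\end{pf}

\begin{corollary}
In the space of all polytopes with the Hausdorff metric, those that cannot be
unzipped form a nowhere dense set.
\end{corollary}
\begin{pf}
Every convex body is a Hausdorff limit of bodies with $C^\infty$ boundary of
positive curvature~\cite{sch}, and each of these is a limit of polytopes. So the
neighborhoods given by Theorem~\ref{theo:smooth} cut out an open dense set of
polytopes.
\end{pf}

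\begin{corollary}
Draw points independently and uniformly from a body $S$ as in
Theorem~\ref{theo:smooth}, or from its surface. Almost surely, the convex hull of
the first $n$ points can be unzipped for all large $n$.
\end{corollary}
\begin{pf}
The hulls almost surely converge to $S$.
\end{pf}

\section{Open Problems}

The first question below is the one we started from.
\begin{enumerate}
\squeezelist
\item Can every polytope be unzipped? When a few vertices carry nearly all the
curvature, there may be no curve with small $\e$, and then our spiral curls up
before its tentacles are clear.
\item Is there a constant $\kappa_0>0$ such that every polytope with all vertex
curvatures below $\kappa_0$ can be unzipped? The $\delta$ of
Theorem~\ref{theo:smooth} depends on $S$.
\item Does every polytope unfold to a simple polygon along a cut tree with a
bounded number of leaves?
\item The number of turns in Theorem~\ref{theo:geodesic} depends on the shape of
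$Q$. Can a centrally symmetric polytope with $n$ vertices always be unzipped
along a path with a number of segments polynomial in $n$?
\end{enumerate}

\end{document}
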